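\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ot{\mathbin{\widehat\otimes_\varepsilon}}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title[Subspaces of $c_0$ and the Dunford-Pettis property]{Subspaces of $c_0$, the Szlenk index and the hereditary Dunford-Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hereditarily Dunford-Pettis space $J$ such that, for every Banach space $X$, weakly null sequences in $X\ot J$ satisfy the same bounds for sums as weakly null trees in $X$, up to an absolute constant. It follows that a separable space $X$ embeds into $c_0$ if and only if $X\ot J$ is hereditarily Dunford-Pettis, if and only if all subspaces of $X\ot J$ have duals with the Schur property. Further, $X$ has an equivalent asymptotically uniformly smooth norm if and only if $X\ot J$ has the weak Banach-Saks property. We also prove an almost isometric converse to a theorem of Kalenda and Spurn\'y and answer one of their questions.
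\end{abstract}
\maketitle

\section{The main result}

A Banach space has the \emph{Dunford-Pettis property} if all weakly compact operators defined on it are completely continuous. It is \emph{hereditarily Dunford-Pettis} if each of its subspaces has this property. Our spaces are real, subspaces are closed, and $\ot$ denotes the injective tensor product. For a bounded sequence $(x_k)$ in $X$ put
$$\ca(x_k)=\inf_n\diam\{x_k:k\ge n\},\qquad \delta(x_k)=\sup_{f\in B_{X^*}}\ca(f(x_k)).$$
The space $X$ has the \emph{$C$-Schur property} if $\ca(x_k)\le C\delta(x_k)$ for all such sequences.

Kalenda and Spurn\'y \cite[Theorem 1.1]{KS} proved that duals of subspaces of $c_0(\Gamma)$ have the $1$-Schur property. In particular, these subspaces are hereditarily Dunford-Pettis. We ask to what extent properties of this kind determine the subspaces of $c_0$. Kalton \cite[Theorems 2.3 and 4.3]{Ka} obtained converse statements under additional assumptions on $M$-structure or unconditionality. Without them, the known characterizations use renormings \cite{KW,GKL} or weakly null trees \cite{Ka}. The same holds for spaces of Szlenk index $\omega$, see \cite{KOS,CFL}. In such results trees usually cannot be replaced by sequences, see \cite{OS} and Example~\ref{ex} below. We show that they can be, once $X$ is tensored with a single fixed space.

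Let $n\in\en\cup\{\infty\}$. Call a sequence $(z_i)$ \emph{$(n,c)$-bounded} if $\|z_1+\dots+z_j\|\le c$ for all $j\in\en$ with $j\le n$. For a Banach space $Z$, let $\sigma_n(Z)$ be the infimum of those $c$ for which each weakly null sequence in $B_Z$ has an $(n,c)$-bounded subsequence (with $\inf\emptyset=\infty$). By Cembranos \cite{Ce} and Knaust and Odell \cite{KO},
\begin{equation}\label{hdp}
Z\text{ is hereditarily Dunford-Pettis}\iff\sigma_\infty(Z)<\infty.
\end{equation}

The corresponding quantity for trees is defined by a game with $n$ rounds. In the $i$-th round, player I chooses a weak neighborhood $U_i$ of $0$ in $X$, and player II answers by $x_i\in U_i\cap B_X$. Player I wins if $(x_i)$ is $(n,c)$-bounded. Let $\theta_n(X)$ be the infimum of those $c$ for which player I has a winning strategy.

\begin{thm}\label{main}
There is a separable hereditarily Dunford-Pettis space $J$, not containing $\ell_1$, such that
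$$\theta_n(X)\le\sigma_n(X\ot J)\le17\,\theta_n(X)$$
for every infinite-dimensional Banach space $X$ and every $n\in\en\cup\{\infty\}$.
\end{thm}

In Sections 2 and 3 we deduce the following three equivalences, the first one for separable $X$.
\begin{itemize}
\item $X$ embeds into $c_0$ if and only if $X\ot J$ is hereditarily Dunford-Pettis.
\item $X$ has summable Szlenk index if and only if all spreading models of normalized weakly null sequences in $X\ot J$ are equivalent to the basis of $c_0$.
\item $X$ has Szlenk index $\omega$ if and only if $X\ot J$ has the weak Banach-Saks property.
\end{itemize}
We also identify the spaces whose tensor product with every hereditarily Dunford-Pettis space is again such a space. The closest earlier results are due to Cembranos \cite{Ce}, who treated $C(K)$ spaces, and to Leung \cite{Le}, who showed that the injective square of Hagler's space \cite{Ha} is not hereditarily Dunford-Pettis.

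The proof occupies the rest of this section. We start with standard facts on $\sigma_n$; the dichotomy in (c) is in the spirit of \cite{Ra}. Terms of a sum always have distinct indices.

\begin{lemma}\label{ramsey}
Let $Z$ be a Banach space and $\sigma_n=\sigma_n(Z)$.
\begin{itemize}
\item[(a)] If $n\le\infty$ and $c>\sigma_n$, each weakly null sequence in $B_Z$ has a subsequence in which all finite sums of at most $n$ terms have norm at most $c$.
\item[(b)] If $n<\infty$ and $c<\sigma_n$, there is a weakly null sequence in $B_Z$ in which all sums of exactly $n$ terms have norm greater than $c$.
\item[(c)] Either $\sigma_n=n$ for all $n$, or there are $D>1$ and $\alpha\in(0,1)$ such that $\sigma_n<Dn^\alpha$ for all $n\in\en$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The infinite subsets of $\en$ which index $(n,c)$-bounded subsequences form a closed family, and every infinite set contains one of them. By Ramsey's theorem for closed families \cite{GP}, there is an infinite set all of whose infinite subsets belong to the family.

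(b) Otherwise, by Ramsey's theorem, each weakly null sequence in $B_Z$ has a subsequence with all $n$-term sums of norm at most $c$. The norm is weakly lower semicontinuous, so shorter sums obey the same bound. Hence $\sigma_n\le c$.

(c) Let $c>\sigma_m$ and $c'>\sigma_n$. Given a weakly null sequence in $B_Z$, use (a) to obtain successive $m$-term sums of norm at most $c$. They form a weakly null sequence, so some $n$ of them add up to a vector of norm at most $cc'$. By (b) we get $\sigma_{mn}\le\sigma_m\sigma_n$. Suppose that $\sigma_m<m$ for some $m$; we may assume $m\ge2$. Choose $\alpha\in(0,1)$ with $\sigma_m\le m^\alpha$. If $m^r\le n<m^{r+1}$, then $\sigma_n\le m^{\alpha(r+1)}<mn^\alpha$.
\end{proof}

The second lemma is a quantitative form of an argument from \cite{Ce}.

\begin{lemma}\label{sum}
If $Y$ is the $c_0$-sum of spaces $Y_i$, $i\in\en$, then $\sigma_\infty(Y)\le1+\sup_i\sigma_\infty(Y_i)$. If no $Y_i$ contains $\ell_1$, neither does $Y$.
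\end{lemma}

\begin{proof}
Let $C>\sup_i\sigma_\infty(Y_i)$, $\ep>0$, and let $(u_k)$ be weakly null in $B_Y$. Start with $L_0=\en$ and $r_0=0$. At step $l$, put $k_l=\min L_{l-1}$ and choose $r_l>r_{l-1}$ with $\|u_{k_l}(i)\|\le\ep2^{-l}$ for $i>r_l$. Then choose an infinite $L_l\subset L_{l-1}\setminus\{k_l\}$ such that, for each $i\le r_l$, all finite sums of the vectors $u_k(i)$, $k\in L_l$, have norm at most $C$.

Consider a coordinate $i\in(r_{l-1},r_l]$ of a partial sum of $(u_{k_j})$. The terms with $j<l$, $j=l$ and $j>l$ contribute at most $\ep$, $1$ and $C$, respectively. This proves the estimate. The last statement follows from Rosenthal's $\ell_1$-theorem and diagonalization, since a bounded coordinatewise weakly Cauchy sequence in $Y$ is weakly Cauchy.
\end{proof}

The building blocks of $J$ are variants of Hagler's space \cite{Ha}. We use $\ell_p$-sums in place of $\ell_1$-sums and allow segments to end at different levels. Let $\mathcal D$ be the tree of finite $0$-$1$ sequences, ordered by extension $\preceq$. The length of $s$ is denoted by $|s|$ and its initial part of length $m$ by $s|m$. For $p\in\en$ and a finitely supported $x:\mathcal D\to\er$, set
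$$Mx(s)=\max_{t\succeq s}\Big|\sum_{s\preceq r\preceq t}x(r)\Big|,\qquad \|x\|=\sup_{m\ge0}\Big(\sum_{|s|=m}Mx(s)^p\Big)^{1/p}.$$
Let $J_p$ be the completion, with unit vectors $e_s$. On vectors supported by a single level the norm is the $\ell_p$-norm. Every branch $b\in\{0,1\}^\en$ defines a functional $\beta_b(x)=\sum_m x(b|m)$ of norm one. By a \emph{block sequence} we mean a sequence $(x_k)$ with $x_k$ supported by $\{s:a_{k-1}<|s|\le a_k\}$, where $0=a_0<a_1<\cdots$.

The next proof adapts Hagler's idea that only finitely many branches are significant at each scale. We need a constant independent of $p$.

\begin{lemma}\label{hagler}
A bounded block sequence $(x_k)$ in $J_p$ is weakly null whenever $\beta_b(x_k)\to0$ for every branch $b$. Moreover, $\sigma_\infty(J_p)\le2$ and $J_p$ does not contain $\ell_1$.
\end{lemma}

\begin{proof}
Let $(x_k)$ be any block sequence in the unit ball. After passing to a subsequence, the limit $g(s)=\lim_kMx_k(s)$ exists for each $s$. It satisfies
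$$g(s)=\max\{g(s0),g(s1)\},\qquad\sum_{|s|=m}g(s)^p\le1\quad(m\ge0).$$
For $\eta>0$, let $B(\eta)$ be the set of branches along which $g\ge\eta$. By the second relation, $B(\eta)$ is finite. By the first one, each $s$ with $g(s)\ge\eta$ lies on a branch from $B(\eta)$.

If $b$ belongs to no $B(\eta)$, then $\beta_b(x_k)\to0$, since $\limsup_k|\beta_b(x_k)|\le g(b|m)$ for all $m$. Only countably many branches remain. Thus
\begin{equation}\label{conv}
\text{along a subsequence, $\beta_b(x_k)$ converges for every branch $b$.}
\end{equation}

Assume now that $\beta_b(x_k)\to0$ for all $b$, and fix $\ep>0$. We choose inductively a subsequence, again denoted by $(x_l)$ with levels $(a_l)$, such that for $\eta_l=\ep2^{-l-a_{l-1}}$ we have
$$Mx_l(s)\le g(s)+\eta_l\quad(|s|\le a_{l-1}),\qquad|\beta_b(x_l)|\le\eta_l\quad(b\in B(\eta_l)).$$
This is possible because at each step there are finitely many requirements, determined by $a_{l-1}$.

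Fix $m\ge0$ and let $k\ge1$ be the least index with $m\le a_k$. Let $|s|=m$ and $t\succeq s$, and put $c_l=|\sum_{s\preceq r\preceq t}x_l(r)|$. Then $c_l=0$ for $l<k$ and $c_k\le Mx_k(s)$. Among the indices $l>k$ only those with $a_{l-1}<|t|$ contribute, and for them
\begin{equation}\label{cl}
c_l\le g(t|a_{l-1})+\eta_l.
\end{equation}
Call such an index \emph{regular} if $|t|\ge a_l$ and $g(t|a_l)\ge\eta_l$. In this case $t|a_l$ lies on some $b\in B(\eta_l)$, so $c_l=|\beta_b(x_l)|\le\eta_l$.

Let $l_1<l_2<\cdots$ be the finitely many remaining indices. By \eqref{cl}, $c_{l_1}\le g(s)+\eta_{l_1}$. For $i\ge2$ we have $|t|>a_{l_i-1}\ge a_{l_{i-1}}$, so $g(t|a_{l_{i-1}})<\eta_{l_{i-1}}$. Since $g$ is non-increasing along branches, \eqref{cl} gives $c_{l_i}\le\eta_{l_{i-1}}+\eta_{l_i}$. Therefore
$$\sum_{l>k}c_l\le g(s)+2\sum_{l>k}\eta_l\le g(s)+2\ep2^{-m}.$$
So each partial sum $x$ of $(x_l)$ satisfies $Mx(s)\le Mx_k(s)+g(s)+2\ep2^{-m}$. Taking the $\ell_p$-norm over the $2^m$ nodes $s$, we get $\|x\|\le2+2\ep$.

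The argument applies to every subsequence of the original sequence, which must therefore be weakly null. Each weakly null sequence has a subsequence which is an arbitrarily small summable perturbation of a block sequence, so $\sigma_\infty(J_p)\le2$.

Finally, if $J_p$ contained $\ell_1$, taking differences and perturbing would give a block sequence $(x_k)$ equivalent to the basis of $\ell_1$. By \eqref{conv} and the first assertion, it would have a subsequence with weakly null differences $x_{2k}-x_{2k-1}$. This is impossible.
\end{proof}

We define $J$ to be the $c_0$-sum of the spaces $J_p$, $p\in\en$, each repeated countably infinitely many times. Then $J$ is isometric to $c_0(J)$. By Lemmas~\ref{sum} and \ref{hagler}, it does not contain $\ell_1$ and $\sigma_\infty(J)\le3$. In particular, it is hereditarily Dunford-Pettis.

The upper estimate in Theorem~\ref{main} holds for all hereditarily Dunford-Pettis factors. Its proof uses the familiar device of separating odd and even terms.

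\begin{lemma}\label{upper}
If $\sigma_\infty(Y)<\infty$ and $n\le\infty$, then for every Banach space $X$
$$\sigma_n(X\ot Y)\le\sigma_\infty(Y)+2\big(1+2\sigma_\infty(Y)\big)\theta_n(X).$$
\end{lemma}

\begin{proof}
Fix $C>C_0>\sigma_\infty(Y)$, $c>\theta_n(X)$ and $\ep>0$. Let $\tau$ be a winning strategy of player I for the bound $c$. We regard it as a function of the previous moves of player II, extended arbitrarily to all finite sequences in $B_X$. Let $(u_k)$ be weakly null in the unit ball of $X\ot Y$. We view each $u_k$ as a compact operator $Y^*\to X$.

For a finite-dimensional $G\subset X^*$, the seminorm $|x|_G=\sup_{f\in B_G}|f(x)|$ gives the norm of $X/G_\perp$. We make two observations.
\begin{itemize}
\item[(A)] Every infinite subset of $\en$ has an infinite subset $L$ with $|\sum_{k\in F}u_k(y^*)|_G\le C_0$ for all finite $F\subset L$ and all $y^*\in B_{Y^*}$. Indeed, apply Lemma~\ref{ramsey}(a) to the sequences $((f\otimes\id)u_k)$ in $B_Y$, where $f$ runs through a sufficiently fine finite net of $B_G$.
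\item[(B)] There is a compact set $K\subset CB_X$ containing $0$ such that $\{x:|x|_G\le C_0\}\subset K+G_\perp$. Indeed, the ball of radius $C_0$ in $X/G_\perp$ lies in a symmetric polytope whose vertices have norm less than $C$, and we lift the vertices.
\end{itemize}

Choose a finite-dimensional $G_0=G_1$ with $(G_0)_\perp\subset\tau(\emptyset)$, and take $L_0$ and $K_0$ for $G_0$ as in (A) and (B). At step $i\ge1$ the space $G_i$ is already known. Put $k_i=\min L_{i-1}$, and take $L_i\subset L_{i-1}\setminus\{k_i\}$ and $K_i$ for $G_i$. Let $N_i$ be a finite $\ep2^{-i}$-net in the relatively compact set
$$Q_i=B_X\cap(G_{i-1})_\perp\cap\tfrac1{1+2C}\big(u_{k_i}(B_{Y^*})+K_i-K_{i-1}\big).$$
Choose a finite-dimensional $G_{i+1}\supset G_i$ such that $(G_{i+1})_\perp\subset\tau(h)$ for every sequence $h$ of length at most $i$ with entries in $N_1\cup\dots\cup N_i$.

Fix a finite $j\le n$ and $y^*\in B_{Y^*}$. For $0\le i\le j$ put $v_i=\sum_{l=i+1}^ju_{k_l}(y^*)$. Then $|v_i|_{G_i}\le C_0$, so there is $w_i\in K_i$ with $w_i-v_i\in(G_i)_\perp$. We take $w_j=0$. The vectors
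$$d_i=u_{k_i}(y^*)+w_i-w_{i-1}=(w_i-v_i)-(w_{i-1}-v_{i-1}),\qquad1\le i\le j,$$
satisfy $d_i/(1+2C)\in Q_i$. Choose $d_i'\in N_i$ within $\ep2^{-i}$ of $d_i/(1+2C)$.

Since $d_i'\in(G_{i-1})_\perp$, both $d_1',d_3',\dots$ and $d_2',d_4',\dots$ are legal sequences of answers to $\tau$. Thus each has sum of norm at most $c$. As $v_0=w_0+\sum_{i=1}^jd_i$, we get
$$\|v_0\|\le C+(1+2C)(2c+\ep).$$
The sequence $(k_i)$ depends neither on $j$ nor on $y^*$, and the estimate follows.
\end{proof}

The last lemma turns a tree in $X$ into a sequence in $X\ot J$. Let $T$ be the family of nonempty finite subsets of $\en$, and let $T_k=\{t\in T:\max t=k\}$. We do not assume any weak convergence here.

\begin{lemma}\label{transfer}
Let $p\in\en$, $A>0$, and let $(x_t)_{t\in T}$ be a family in $X$ such that
$$\sum_{t\in T_k}|f(x_t)|^p\le A^p,\qquad k\in\en,\ f\in B_{X^*}.$$
If $n\le\infty$ and $c>\sigma_n(X\ot J)$, there are $k_1<k_2<\cdots$ such that the sequence $(x_{\{k_1,\dots,k_i\}})_i$ is $(n,Ac)$-bounded.
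\end{lemma}

\begin{proof}
Call $t\in T$ \emph{large} if it has at most $n$ elements and the sum of $x_s$ over all nonempty initial segments $s$ of $t$ has norm greater than $Ac$. If the lemma fails, each infinite subset of $\en$ has a large initial segment. Put $x_t'=0$ if some proper initial segment of $t$ is large, and $x_t'=x_t$ otherwise.

For $t\in T_k$, let $\hat t\in\{0,1\}^k$ be its characteristic sequence. The tensors
$$u_k=\frac1A\sum_{t\in T_k}x_t'\otimes e_{\hat t}\in X\ot J_p\subset X\ot J$$
have norm at most one, since the $k$-th level of $J_p$ carries the $\ell_p$-norm. If $b$ is the characteristic sequence of $L\subset\en$, then
\begin{equation}\label{branch}
(\id\otimes\beta_b)u_k=\begin{cases}A^{-1}x'_{L\cap[1,k]},&k\in L,\\0,&k\notin L.\end{cases}
\end{equation}
This vanishes for all sufficiently large $k$, whether $L$ is finite or infinite. By Lemma~\ref{hagler}, the block sequence $((f\otimes\id)u_k)$ is weakly null for every $f\in X^*$. Since $X\ot J$ is a subspace of $C(B_{X^*}\times B_{J^*})$, dominated convergence shows that $(u_k)$ is weakly null.

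So there is an infinite set $L$ such that $(u_k)_{k\in L}$ is $(n,c)$-bounded. Let $t$ be the shortest large initial segment of $L$. Then $x_s'=x_s$ for all initial segments $s$ of $t$. Applying \eqref{branch} to $\sum_{k\in t}u_k$, we see that $t$ is not large, a contradiction.
\end{proof}

It remains to arrange the hypothesis of Lemma~\ref{transfer}. We apply the lemma first to arrays and then to trees. A passage from arrays to trees also appears in the study of asymptotic models in \cite{FOSZ}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Z=X\ot J$. Since $\theta_n(X)\ge1$, Lemma~\ref{upper} gives
$$\sigma_n(Z)\le3+14\theta_n(X)\le17\theta_n(X).$$
If $\sigma_n(Z)=n$ for all $n$, the lower estimate is trivial. By Lemma~\ref{ramsey}(c) we may thus assume that $\sigma_j(Z)<Dj^\alpha$ for all $j\in\en$, where $0<\alpha<1$.

Call a finite family $(x_i)$ in $B_X$ \emph{tame} if, for every $j$, all its $j$-term sums have norm at most $2Dj^\alpha$. For such a family and $f\in B_{X^*}$, the $j$-th largest positive value of $f(x_i)$ is at most $2Dj^{\alpha-1}$. The same holds for $-f$. Fix an integer $p_0>1/(1-\alpha)$ and put $R=2(2D)^{p_0}\sum_jj^{(\alpha-1)p_0}$. As $|f(x_i)|\le1$, every tame family satisfies
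\begin{equation}\label{tame}
\sum_i|f(x_i)|^p\le R,\qquad f\in B_{X^*},\ p\ge p_0.
\end{equation}

\emph{Step 1. The space $X$ does not contain $\ell_1$.}
On pairwise disjoint sets of coordinates of $\ell_1$, place isometric copies of the spaces $L_1(\{-1,1\}^{T_k})$, $k\in\en$. Let $r_t$, $t\in T_k$, be the Rademacher functions in the $k$-th copy. Then $\|\sum_{t\in T_k}a_tr_t\|\le(\sum_ta_t^2)^{1/2}$, while a sum of $j$ vectors $r_t$ from different copies has norm $j$. If $S:\ell_1\to X$ were an embedding, Lemma~\ref{transfer} with $x_t=Sr_t$, $p=2$ and $A=\|S\|$ would give $j\le\|S\|\|S^{-1}\|Dj^\alpha$ for all $j$. This is false.

\emph{Step 2. Let $(x^i_k)_k$, $1\le i\le N$, be weakly null sequences in $B_X$. Every infinite $L\subset\en$ contains $k_1<\dots<k_N$ with $\|\sum_ix^i_{k_i}\|\le2DN^\alpha$.}
Note that $\sigma_j(X)\le\sigma_j(Z)$. By repeated use of Lemma~\ref{ramsey}(a), each weakly null sequence in $B_X$ has tame subfamilies of any finite size with arbitrarily large indices. So we can choose $\nu(t)\in L$ for $t\in T$ with $\#t\le N$, by induction on $k=\max t$, such that:
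\begin{itemize}
\item the values of $\nu$ on $T_k$ exceed those on $T_1\cup\dots\cup T_{k-1}$;
\item for each $i\le N$, the family $(x^i_{\nu(t)}:t\in T_k,\ \#t=i)$ is tame.
\end{itemize}
Put $x_t=x^{\#t}_{\nu(t)}$ if $\#t\le N$, and $x_t=0$ otherwise. Choose $p\ge p_0$ with $NR\le2^p$. By \eqref{tame}, Lemma~\ref{transfer} applies with $A=2$, $n=N$ and $c=DN^\alpha$. The first $N$ nodes of the resulting branch give the required indices.

\emph{Step 3. From finitely many weakly null sequences in $B_X$ one can select one term of each so as to get a tame family.}
Let the sequences be $(x^i_k)_k$, $i\le N$, and fix $i_1<\dots<i_j\le N$. Color the sets $\{k_1<\dots<k_j\}$ according to whether $\|\sum_lx^{i_l}_{k_l}\|\le2Dj^\alpha$. By Step 2, the inequality holds on every infinite homogeneous set. Apply Ramsey's theorem successively to all choices of $i_1,\dots,i_j$. Any $k_1<\dots<k_N$ from the final set give a tame family $(x^i_{k_i})$.

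\emph{Step 4. Conclusion.}
Let $n\le\infty$, $c>\sigma_n(Z)$ and $A>1$. Suppose that player I has no winning strategy for the bound $Ac$. The game is closed, so player II has a winning strategy by the Gale-Stewart theorem.

For $t\in T$ with $\#t\le n$ we construct a partial play $P_t$ of $\#t$ rounds in which player II follows this strategy and whose last move is denoted by $x_t$. We start with the empty play $P_\emptyset$ and proceed by induction on $k=\max t$.

Let $s\subset\{1,\dots,k-1\}$ and $\#s<n$. Consider the answers prescribed by the strategy after $P_s$, for all possible next moves of player I. They form a subset of $B_X$ having $0$ in its weak closure. As $X$ does not contain $\ell_1$, this set contains a weakly null sequence by Rosenthal's theorem \cite{Ro}. (The nonseparable case reduces to the separable one by countable tightness of the weak topology.) By Step 3, we can choose one answer $x_{s\cup\{k\}}$ for each such $s$ so that these vectors form a tame family. Let $P_{s\cup\{k\}}$ be a corresponding extension of $P_s$.

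Put $x_t=0$ if $\#t>n$, and choose $p\ge p_0$ with $R\le A^p$. By \eqref{tame} and Lemma~\ref{transfer}, some branch of $(x_t)$ is $(n,Ac)$-bounded. It determines a play in which player II follows the winning strategy and loses. This contradiction shows that $\theta_n(X)\le Ac$. Hence $\theta_n(X)\le\sigma_n(Z)$.
\end{proof}

\section{Quantitative Schur property and subspaces of $c_0$}

A norm on $X$ is \emph{asymptotically uniformly flat} if there is $\eta>0$ such that $\limsup\|x+x_\lambda\|\le1$ for each $x\in B_X$ and each weakly null net $(x_\lambda)$ in $\eta B_X$. It is known that $\theta_\infty(X)<\infty$ if and only if $X$ has such an equivalent norm, see \cite{Ca} and \cite[Theorem 3.1]{CFL}. For separable $X$ this holds if and only if $X$ embeds into $c_0$, see \cite{GKL} and \cite[Theorem 3.2]{Ka}.

In the game used in \cite{CFL}, player I has to bound all sums $\sum\pm x_i$. This makes no difference: given a strategy $\tau$ for our game, he can play the intersection of the sets $\pm\tau(\pm x_1,\dots,\pm x_{i-1})$ over all choices of signs.

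To pass to the Schur property we need one more estimate. The use of differences in its proof is taken from \cite[Lemma 2.5]{KS}.

\begin{lemma}\label{schur}
If $W$ does not contain $\ell_1$ and $\sigma_\infty(W)<\infty$, then $W^*$ has the $(1+4\sigma_\infty(W))$-Schur property.
\end{lemma}

\begin{proof}
Let $(f_n)$ be bounded in $W^*$ and put $d=\delta(f_n)$. Fix $c<\ca(f_n)$, $C>\sigma_\infty(W)$ and $\ep>0$. There are $l_n,m_n\to\infty$ and $x_n\in B_W$ such that $g_n=f_{l_n}-f_{m_n}$ satisfies $g_n(x_n)>c$. By Rosenthal's $\ell_1$-theorem we may assume that $(x_n)$ is weakly Cauchy.

Choose $n_1<n_2<\cdots$ with $|g_{n_k}(x_k)|\le d+\ep$. The sequence $z_k=\frac12(x_{n_k}-x_k)$ is weakly null in $B_W$, and $g_{n_k}(z_k)\ge\frac12(c-d-\ep)$. By Lemma~\ref{ramsey}(a), there is an operator $S:c_0\to W$ of norm at most $2C$ which maps the unit vectors onto a subsequence of $(z_k)$. Since $\ell_1$ has the $1$-Schur property \cite{KS},
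$$\tfrac12(c-d-\ep)\le\ca(S^*f_n)\le\delta(S^*f_n)\le2Cd.$$
The assertion follows.
\end{proof}

\begin{thm}\label{c0}
For an infinite-dimensional Banach space $X$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] $X$ has an equivalent asymptotically uniformly flat norm.
\item[(ii)] Every separable subspace of $X$ embeds isomorphically into $c_0$.
\item[(iii)] $X\ot Y$ is hereditarily Dunford-Pettis whenever $Y$ is.
\item[(iv)] $X\ot J$ is hereditarily Dunford-Pettis.
\item[(v)] The dual of every subspace of $X\ot J$ has the Schur property.
\item[(vi)] For some $C$, the dual of every subspace of $X\ot J$ has the $C$-Schur property.
\end{itemize}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(iii) follows from \eqref{hdp} and Lemma~\ref{upper}, and (iii)$\Rightarrow$(iv) is clear. If (iv) holds, then $\theta_\infty(X)<\infty$ by \eqref{hdp} and Theorem~\ref{main}. This gives (i).

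The implication (i)$\Rightarrow$(ii) was recalled above. Assume (ii). Each separable subspace of $X\ot J$ lies in $X_0\ot J$ for some separable $X_0\subset X$. Hence it embeds into $c_0\ot J=c_0(J)$, which is isometric to $J$. It follows that $X\ot J$ does not contain $\ell_1$. Moreover, $\sigma_\infty(X\ot J)<\infty$, since otherwise countably many sequences would witness the same for a separable subspace. Lemma~\ref{schur} now yields (vi).

The implication (vi)$\Rightarrow$(v) is trivial. Finally, (v)$\Rightarrow$(iv) holds because a space whose dual has the Schur property has the Dunford-Pettis property \cite[Theorem 3]{Di}.
\end{proof}

By Lemma~\ref{sum} and Example~\ref{ex}, $J$ cannot be replaced here by $c_0$. With the constant $1$, however, tensoring with $c_0$ is enough. This gives an exact converse to \cite[Theorem 1.1]{KS} for separable spaces.

\begin{thm}\label{iso}
A separable Banach space $X$ is $(1+\ep)$-isomorphic to a subspace of $c_0$ for every $\ep>0$ if and only if the dual of every subspace of $c_0(X)$ has the $1$-Schur property.
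\end{thm}

\begin{proof}
If $X$ embeds almost isometrically into $c_0$, so does $c_0(X)$, and \cite[Theorem 1.1]{KS} applies.

Conversely, the assumption implies that $X^*$ has the Schur property, so $X$ does not contain $\ell_1$ by \cite[Theorem 3]{Di}. By \cite[Theorem 3.5]{KW}, it suffices to prove that
\begin{equation}\label{minf}
\limsup\|y+y_k\|=\max\{\|y\|,\limsup\|y_k\|\}
\end{equation}
for every $y\in X$ and every weakly null sequence $(y_k)$.

Suppose that the inequality $\le$ fails. After scaling and passing to a subsequence, we have $y,y_k\in B_X$ and $f_k(y+y_k)\ge1+4\ep$ for some $f_k\in B_{X^*}$ and $\ep\in(0,1)$. We may assume that $(f_k)$ is weak$^*$ convergent. A further subsequence then satisfies $|f_k(y_j)|\le\ep2^{-j}$ for $j\ne k$.

Fix $e\in X$ and $e^*\in X^*$ with $\|e\|=\|e^*\|=e^*(e)=1$. Define unit vectors $u_k\in c_0(X)$ by
$$u_k(2i-1)=y_k\quad(i<k),\qquad u_k(2k-1)=y,\qquad u_k(2k)=e,$$
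the other coordinates being zero. On their closed span $W$, the functionals $\varphi_k(w)=e^*(w(2k))$ have norm one and are biorthogonal to $(u_k)$.

The sequence $\varphi_1,-\varphi_1,\varphi_2,-\varphi_2,\dots$ has $\ca=2$, and hence $\delta=2$. So there are $w^{**}\in B_{W^{**}}$ and $k<l$ with $w^{**}(\varphi_k),w^{**}(\varphi_l)>1-\ep$. Goldstine's theorem provides a finite sum $w=\sum a_ju_j\in B_W$ with $a_k,a_l>1-\ep$. All the coefficients satisfy $|a_j|\le1$, and thus
$$1\ge f_l(w(2k-1))=f_l\Big(a_ky+\sum_{j>k}a_jy_j\Big)\ge f_l(y+y_l)-3\ep\ge1+\ep,$$
a contradiction.

For the opposite inequality, put $\psi(\lambda)=\limsup\|\lambda y+y_k\|$. Weak lower semicontinuity gives $\psi(1)\ge\|y\|$. If $\psi(0)>0$, the inequality just proved shows that the convex function $\psi$ has a local maximum at $0$. It is then constant near $0$, so $\psi(1)\ge\psi(0)$. This proves \eqref{minf}.
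\end{proof}

\section{The Szlenk index and the weak Banach-Saks property}

A Banach space has the \emph{weak Banach-Saks property} if each weakly null sequence has a subsequence whose Ces\`aro means converge in norm. We refer to \cite{CFL} for the Szlenk index $\Sz(X)$ and related notions, and use two known facts (see \cite{KOS} and \cite[Section 3]{CFL}).
\begin{itemize}
\item $\Sz(X)\le\omega$ if and only if $X$ has an equivalent asymptotically uniformly smooth norm, if and only if $\theta_n(X)=O(n^\alpha)$ for some $\alpha<1$.
\item $X$ has summable Szlenk index if and only if $\sup_{n\in\en}\theta_n(X)<\infty$.
\end{itemize}
For finite $n$ our $\theta_n$ agrees with that of \cite{CFL}, where only the final sum is tested, because player II can always finish a play with zeros.

The following uniformity argument is of the type used in \cite{Ce,Nu}.

\begin{lemma}\label{diag}
If $Z\ne\{0\}$ is isometric to $c_0(Z)$, there is a weakly null sequence $(u_k)$ in $B_Z$ such that
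$$\|u_{k_1}+\dots+u_{k_n}\|\ge\tfrac12\sigma_n(Z)\quad\text{whenever }n\le k_1<\dots<k_n.$$
\end{lemma}

\begin{proof}
As $Z$ contains $c_0$, we have $\sigma_n(Z)\ge1$. By Lemma~\ref{ramsey}(b), for each $n$ there is a weakly null sequence $(z^n_k)_k$ in $B_Z$ whose $n$-term sums have norm greater than $\frac12\sigma_n(Z)$. Take $u_k=(z^1_k,\dots,z^k_k,0,0,\dots)\in c_0(Z)$.
\end{proof}

\begin{thm}\label{szlenk}
Let $X$ be an infinite-dimensional Banach space.
\begin{itemize}
\item[(a)] $\Sz(X)\le\omega$ if and only if $X\ot J$ has the weak Banach-Saks property. In this case $X\ot Y$ has this property for every hereditarily Dunford-Pettis space $Y$.
\item[(b)] $X$ has summable Szlenk index if and only if every spreading model generated by a normalized weakly null sequence in $X\ot J$ is equivalent to the unit vector basis of $c_0$.
\end{itemize}
\end{thm}

\begin{proof}
The space $Z=X\ot J$ is isometric to $c_0(Z)$. Let $(u_k)$ be as in Lemma~\ref{diag}.

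(a) Let $\Sz(X)\le\omega$ and let $Y$ be hereditarily Dunford-Pettis. By Lemma~\ref{upper}, the numbers $s_m=\sigma_m(X\ot Y)$ satisfy $s_m/m\to0$. By Lemma~\ref{ramsey}(a) and diagonalization, each weakly null sequence in the unit ball of $X\ot Y$ has a subsequence $(z_i)$ in which, for every $m$, the $m$-term sums with indices greater than $m$ have norm at most $s_m+1$. Then
$$\Big\|\frac1N\sum_{i=1}^Nz_i\Big\|\le\frac{2m}N+\frac{s_m+1}m$$
for all $m$ and $N$, so the Ces\`aro means tend to zero.

Conversely, assume that the Ces\`aro means of some subsequence $(u_{k_i})$ converge. Their limit is zero, so
$$\tfrac12\sigma_n(Z)\le\Big\|\sum_{i=n+1}^{2n}u_{k_i}\Big\|=o(n).$$
Lemma~\ref{ramsey}(c) and Theorem~\ref{main} give $\theta_n(X)=O(n^\alpha)$ for some $\alpha<1$.

(b) By Theorem~\ref{main}, summability is equivalent to $\sup_n\sigma_n(Z)<\infty$. A spreading model $(e_i)$ of a normalized weakly null sequence in $Z$ is suppression unconditional and satisfies $\|e_1+\dots+e_n\|\le\sigma_n(Z)$. So it is equivalent to the basis of $c_0$ if the supremum is finite.

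Conversely, $\frac12\le\|u_k\|\le1$, and a normalized subsequence of $(u_k)$ generates a spreading model with $\|e_1+\dots+e_n\|\ge\frac12\sigma_n(Z)$. If this model is equivalent to the basis of $c_0$, the supremum is finite.
\end{proof}

\section{Subspaces of $C(K)$, $K$ scattered}

It is asked in \cite[Question 3.5(2)]{KS} whether a hereditarily Dunford-Pettis subspace of $C(K)$, $K$ scattered, embeds into $C(L)$ for some compact $L$ of finite height. A separable space embeds into such a $C(L)$ exactly when it embeds into $c_0$, see the proof of \cite[Theorem 3.1]{KS}. By Theorem~\ref{c0}, this happens if and only if its tensor product with $J$ is hereditarily Dunford-Pettis.

The original question has a negative answer already for $K=[0,\omega^\omega]$. The example is elementary (compare \cite{Ce2}). It also shows that none of the three equivalences stated after Theorem~\ref{main} holds with $X$ in place of $X\ot J$.

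\begin{example}\label{ex}
Let $E_n$ be the $\ell_1$-sum of $n$ copies of $c_0$, and let $E$ be the $c_0$-sum of the spaces $E_n$.
\begin{itemize}
\item[(i)] $E$ is isometric to a subspace of $C[0,\omega^\omega]$.
\item[(ii)] $E$ is hereditarily Dunford-Pettis, and the duals of all its subspaces have the $9$-Schur property.
\item[(iii)] $E$ embeds into no $C(L)$ with $L$ of finite height, and $E\ot J$ fails the weak Banach-Saks property.
\end{itemize}
\end{example}

\begin{proof}
(i) The set $K_n=(\{0\}\cup\{\pm e_j^*:j\in\en\})^n$ is a $1$-norming, countable, weak$^*$ compact subset of $B_{E_n^*}$ of height $n+1$. So $E$ embeds isometrically into $C(K)$, where $K$ is the one-point compactification of the disjoint union of the $K_n$. The set $K^{(\omega)}$ is a singleton, and hence $K$ is homeomorphic to $[0,\omega^\omega]$.

(ii) Given a weakly null sequence in $B_{E_n}$, we may assume that the norms of its $n$ components converge to numbers $\alpha_i$ with $\sum\alpha_i\le1$. Along a further subsequence, all finite sums of the $i$-th components have norm at most $\alpha_i+\ep$. Thus $\sigma_\infty(E_n)\le1$. By Lemma~\ref{sum}, $\sigma_\infty(E)\le2$ and $E$ does not contain $\ell_1$. It remains to use \eqref{hdp} and Lemma~\ref{schur}.

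(iii) In the $i$-th round, player II can answer by a unit vector from the $i$-th summand of $E_n$. Hence $\theta_n(E)=n$ for all $n$. So $E$ does not embed into $c_0$ and $\Sz(E)>\omega$, and Theorem~\ref{szlenk} applies.
\end{proof}

The functionals $\beta_b$ are $1$-separated, so $J^*$ is not separable. We do not know whether this can be avoided.

\begin{question}
Is there a hereditarily Dunford-Pettis space with separable dual which can replace $J$ in Theorem~\ref{c0}?
\end{question}

\end{document}
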